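\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Central idempotents and the HTW Conjecture]{Central idempotents and the Hambleton-Taylor-Williams Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
Semikina proved that the solvable group $\SL(2,\F_3)$ violates the decomposition of $G_n(RG)$ conjectured by Hambleton, Taylor and Williams, and that the conjecture never underestimates the rank of $G_1(\Z G)$. We give short proofs of both results by means of central idempotents. The first failure is visible already in $G_0(\F_3G)$, and the second result needs no Brauer theory. The same argument produces a counterexample of odd order.
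\end{abstract}

\maketitle

\section*{Introduction}

For a noetherian ring $A$, let $G_n(A)$ denote the $n$-th $K$-group of the category of finitely generated $A$-modules. Lenstra \cite{Le} decomposed $G_0(RG)$, for $G$ finite abelian, as a direct sum indexed by the cyclic quotients of $G$, and Webb \cite{We1} extended this to higher degrees. Hambleton, Taylor and Williams \cite{HTW} proposed a formula for all finite groups. It is known for nilpotent groups \cite{HTW} and for groups of square-free order \cite{We2}.

The formula involves the following data. Let $X(G)$ be the set of isomorphism classes of irreducible rational representations $(\rho,V_\rho)$ of a finite group $G$. For $\rho\in X(G)$ put $D_\rho=\End_{\Q G}(V_\rho)$. The irreducible complex constituents of $\rho$ are Galois conjugate. They have kernel $\ker\rho$ and a common degree $d_\rho$, so that
\[
\omega_\rho=\frac{|G/\ker\rho|}{d_\rho}
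\]
is an integer dividing $|G|$. Choose a maximal $\Z[1/\omega_\rho]$-order $\Lambda_\rho\subset D_\rho$.

\begin{conjecture*}[Hambleton-Taylor-Williams]
For every finite group $G$, every noetherian ring $R$ and every $n\geq0$ there is an isomorphism
\[
G_n(RG)\cong\bigoplus_{\rho\in X(G)}G_n(R\otimes\Lambda_\rho).
\]
\end{conjecture*}

This formula is called the HTW-decomposition. For $R=\Z$ and $n=1$ its two sides have ranks
\[
R(G)=\rank G_1(\Z G),\qquad P(G)=\sum_{\rho\in X(G)}\rank G_1(\Lambda_\rho).
\]
Webb and Yao \cite{WeY} found that these differ for $S_5$, which left the solvable case open. Semikina \cite{Sem} (see also \cite{Sem2}) settled it by computing both ranks for $\SL(2,\F_3)$ from the character table and Berman's count of modular representations. We prove her theorem in the following form, in which part (ii) is the failure she found.

\begin{theoremA}
For $G=\SL(2,\F_3)$ the HTW-decomposition is false. More precisely,
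\begin{enumerate}
\item[(i)] it fails for $R=\F_3$ and $n=0$;
\item[(ii)] it fails for $R=\Z$ and $n=1$, where $P(G)>R(G)$.
\end{enumerate}
\end{theoremA}

Part (i) alone disproves the conjecture for this group, and it uses no $K$-theory beyond the definition of $G_0$. The conjecture predicts two simple $\F_3G$-modules, whereas $\F_3G$ is a product of three non-zero rings. To pass to (ii) we use the rank formulas of Keating and Lam, as in \cite{Sem}. We recall them in Section~1 and prove Theorem~A in Section~2.

Section~3 treats the second theorem of \cite{Sem}, which implies $P(G)\geq R(G)$ for all $G$. Write $\cO_\rho$ for the ring of integers of the center $E_\rho$ of $D_\rho$. For a prime $p$, let $t_\rho(p)$ be the number of prime ideals of $\cO_\rho$ above $p$, let $I_p=\{\rho\in X(G): p\nmid\omega_\rho\}$, and let $\ell_p(G)$ be the number of isomorphism classes of simple $\F_pG$-modules.

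\begin{theoremB}
For every finite group $G$ and every prime $p$,
\[
\ell_p(G)\geq\sum_{\rho\in I_p}t_\rho(p).
\]
\end{theoremB}

The proof in \cite{Sem} passes to a splitting field, applies the Brauer-Nesbitt theorem \cite{BrNe}, separates the reductions by a character computation, and descends to $\F_p$ by counting Galois orbits with decomposition and inertia groups. We need none of these steps. We take any simple quotient of a lattice reduced modulo a prime $\fp$ of $\cO_\rho$, and read off $\ker\rho$, then $\rho$, then $\fp$ from the action of central elements. The idea of working in $G/\ker\rho$ is taken from \cite{Sem}. The integrality of these central elements (Lemma~\ref{integral}) is classical, and we include its short proof.

\section{The comparison of ranks of $G_1$-groups}

Nothing in this section is new. It serves only to translate counts of simple modules into statements about $G_1(\Z G)$, and is not used for Theorem~A(i) or Theorem~B. Put $r_\rho=\rank\cO_\rho^\times$.

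\begin{theorem}[Keating \cite{Ke}]\label{Keating}
For every finite group $G$,
\[
R(G)=\sum_{\rho\in X(G)}\Big(r_\rho+\sum_{p\,\mid\,|G|}t_\rho(p)\Big)-\sum_{p\,\mid\,|G|}\ell_p(G).
\]
\end{theorem}

\begin{theorem}[Lam \cite{L}, \cite{SwEv}]\label{Lam}
Let $\Lambda$ be a maximal $\Z[1/m]$-order in a finite-dimensional division algebra over $\Q$, and let $\cO$ be the ring of integers of the center of that algebra. Then $\rank G_1(\Lambda)=\rank\cO[1/m]^\times$.
\end{theorem}

By Dirichlet's $S$-unit theorem, $\cO_\rho[1/\omega_\rho]^\times$ has rank $r_\rho+\sum_{p\mid\omega_\rho}t_\rho(p)$. By Theorem~\ref{Lam} these numbers add up to $P(G)$. Subtracting the formula of Theorem~\ref{Keating} gives
\begin{equation}\label{difference}
P(G)-R(G)=\sum_{p\,\mid\,|G|}\delta_p(G),\qquad\text{where}\quad
\delta_p(G)=\ell_p(G)-\sum_{\rho\in I_p}t_\rho(p).
\end{equation}

\section{The solvable counterexample}

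Let $G=\SL(2,\F_3)$, a group of order $24$. Its only involution is the central element $z=-1$, which is a commutator in the normal quaternion subgroup $Q$ of order $8$. Its subgroups of order $3$ are not normal, and $G/\langle z\rangle\cong A_4$.

\begin{lemma}\label{faithful}
If $\rho\in X(G)$ and $\rho(z)\neq1$, then $6$ divides $\omega_\rho$.
\end{lemma}

\begin{proof}
The kernel of $\rho$ is a normal subgroup without involutions, so it is trivial. The commutator $z$ acts on each complex constituent as $-1$ and with determinant $1$, so $d_\rho$ is even. Since $d_\rho^2\leq24$, we have $d_\rho\in\{2,4\}$, and $\omega_\rho=24/d_\rho$ is a multiple of $6$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{faithful}, every member of $I_2$ or $I_3$ factors through $A_4$. We have $\Q A_4\cong\Q\times\Q(\xi)\times M_3(\Q)$, where $\xi$ is a primitive cube root of unity. For these three factors $\omega_\rho$ equals $1$, $3$ and $12/3=4$, so the orders $\Lambda_\rho$ are
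\[
\Z,\qquad \Z[\xi,1/3],\qquad \Z[1/2].
\]

(i) The ring $\F_3\otimes\Lambda_\rho$ is zero when $3\mid\omega_\rho$. Only $\Z$ and $\Z[1/2]$ survive, and the conjecture predicts
\[
G_0(\F_3G)\cong G_0(\F_3)\oplus G_0(\F_3)\cong\Z^2.
\]
On the other hand, let $e=\frac12(1+z)$ and $f=\frac18\sum_{q\in Q}q$ in $\F_3G$. Then $f$, $e-f$ and $1-e$ are non-zero orthogonal central idempotents with sum $1$. Each of the three resulting factors of $\F_3G$ has a simple module. Hence $G_0(\F_3G)$, which is free abelian on the simple modules, has rank $\ell_3(G)\geq3$.

(ii) We have just seen that $\delta_3(G)\geq3-2=1$. The set $I_2$ corresponds to the factors $\Q$ and $\Q(\xi)$. Both have $t_\rho(2)=1$, because $\Z[\xi]/(2)\cong\F_4$. Since $\F_2G$ has the quotient $\F_2[G/Q]\cong\F_2\times\F_4$, we get $\delta_2(G)\geq2-2=0$. Now \eqref{difference} gives $P(G)>R(G)$.
\end{proof}

\section{From rational to modular representations}

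Let $G$ be an arbitrary finite group, let $\rho\in X(G)$, and put $H=G/\ker\rho$. Let $e_\rho$ be the primitive central idempotent of $\Q H$ belonging to $\rho$. We identify $E_\rho$ with the center of $e_\rho\Q H$. Thus $\cO_\rho$ is a ring of central elements of $\Q H$, with identity $e_\rho$.

The following lemma is a weak form of Jacobinski's conductor formula \cite{Ja}. Its proof is the usual Fourier inversion, as in \cite[\S6.2 and \S16.4]{Se}.

\begin{lemma}\label{integral}
We have $\omega_\rho\cO_\rho\subset\Z H$.
\end{lemma}

\begin{proof}
Let $a\in\cO_\rho$. In the irreducible complex representation of $H$ with character $\chi$, the element $a$ acts as a scalar $a_\chi$. This scalar is an algebraic integer, and it is zero unless $\chi$ is a constituent of $\rho$. The regular character is $\sum_\chi\chi(1)\chi$, so the coefficient of $h\in H$ in $a$ is
\[
\frac1{|H|}\sum_\chi\chi(1)\chi(ah^{-1})=\frac1{\omega_\rho}\sum_\chi a_\chi\,\chi(h^{-1}).
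\]
The last sum is both rational and an algebraic integer, so it lies in $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The sum in the theorem counts the pairs $(\rho,\fp)$, where $\rho\in I_p$ and $\fp$ is a prime of $\cO_\rho$ above $p$. We attach to each pair a simple $\F_pG$-module from which the pair can be recovered.

Let $H=G/\ker\rho$, and let $\Z_{(p)}$ be the localization of $\Z$ at $p$. Since $p\nmid\omega_\rho$, Lemma~\ref{integral} places $\cO_\rho$ in the center of $\Z_{(p)}H$. In particular its elements act on every $\F_pH$-module. The ideal $M=e_\rho\Z_{(p)}H$ is a non-zero finitely generated torsion-free module over the Dedekind ring $\Z_{(p)}\otimes\cO_\rho$, so $M/\fp M$ is a non-zero finite $\F_pH$-module. Let $S=S(\rho,\fp)$ be any simple quotient of it, regarded as an $\F_pG$-module. Then $e_\rho$ acts on $S$ as the identity, and $\fp$ acts as zero.

\emph{The kernel of $G$ on $S$ is $\ker\rho$.} Otherwise a normal subgroup $K\neq1$ of $H$ acts trivially on $S$. Since $\rho$ is faithful on $H$, it does not occur in $\Q[H/K]$. So the image of $e_\rho$ in $\Z_{(p)}[H/K]\subset\Q[H/K]$ is zero. Then $e_\rho S=0$, a contradiction. Thus $S$ determines the quotient $H$ of $G$.

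\emph{The module $S$ determines $\rho$.} If $\sigma\in I_p$ has the same kernel and $\sigma\neq\rho$, then $e_\sigma e_\rho=0$ in $\Z_{(p)}H$. Hence $e_\sigma S=0$, whereas $e_\rho S=S$.

\emph{The module $S$ determines $\fp$.} The annihilator of $S$ in $\cO_\rho$ is a proper ideal containing the maximal ideal $\fp$, so it equals $\fp$.

Distinct pairs therefore give non-isomorphic simple modules.
\end{proof}

The first assertion of the next corollary is Semikina's. The second follows because our construction preserves kernels.

\begin{corollary}\label{ranks}
Every finite group $G$ satisfies $P(G)\geq R(G)$. The inequality is strict if, for some prime $p$ dividing $|G|$, there is a faithful simple $\F_pG$-module but no faithful member of $I_p$.
\end{corollary}

\begin{proof}
By Theorem~B every term $\delta_p(G)$ in \eqref{difference} is non-negative. Under the additional hypothesis $G$ acts faithfully on none of the modules $S(\rho,\fp)$. They therefore miss a simple module, and $\delta_p(G)>0$.
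\end{proof}

\section{Concluding remarks}

Corollary~\ref{ranks} identifies the module responsible for Theorem~A. It is the natural module $\F_3^2$, on which $\SL(2,\F_3)$ acts faithfully and irreducibly, while by Lemma~\ref{faithful} no member of $I_3$ is faithful. This gives a second proof of Theorem~A(ii), with no counting at all.

Both estimates of Section~2 are sharp. The normal $2$-subgroup $Q$ acts trivially on simple modules in characteristic $2$, so $\ell_2(G)=2$. By Brauer's bound, $\ell_3(G)$ is at most the number of $3$-regular conjugacy classes, which is $3$. Hence $P(G)-R(G)=1$, in agreement with the values $6$ and $5$ found in \cite{Sem}.

On the evidence of the groups of order less than $200$, it is suggested in \cite[Section~4]{Sem} that the conjecture may hold for groups of odd order. Corollary~\ref{ranks} shows that it does not. Let $U=\F_5^2\times\F_5$ be the Heisenberg group with product
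\[
(v,a)(w,b)=(v+w,\;a+b+\det(v,w)).
\]
Let a subgroup $C\subset\SL(2,\F_5)$ of order $3$ act on the first coordinate, and put $G=U\rtimes C$, a group of order $375$. The subgroup $Z=Z(U)=[U,U]$ has order $5$ and is central in $G$.

A normal subgroup of $G$ not containing $Z$ meets $U$ trivially. It is then trivial, because the Sylow subgroup $C$ is not normal. Hence $G$ acts faithfully on every simple module of the non-zero factor $(1-\frac15\sum_{x\in Z}x)\F_3G$ of $\F_3G$.

Now let $\rho\in X(G)$ be faithful. A generator of $Z$ acts on each complex constituent as a primitive fifth root of unity and with determinant $1$, so $5\mid d_\rho$. By Galois conjugation there are at least four distinct constituents, so $4d_\rho^2\leq375$. Therefore $d_\rho=5$ and $\omega_\rho=75$, and $\rho\notin I_3$. By Corollary~\ref{ranks}, $P(G)>R(G)$.

\end{document}
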